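\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\LL}{\mathscr L}

\begin{document}

\title[Mixed Brezis--Nirenberg Problem]
{Threshold and Multiplicity in the Brezis--Nirenberg Problem for a Mixed Local--Nonlocal Operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 35B33; Secondary 35R11, 35J08, 35B44, 35B32}
\keywords{Mixed local--nonlocal operators, Brezis--Nirenberg problem, Green function, Robin function, bubble towers}

\begin{abstract}
We study positive solutions of
$-\Delta u+\eps(-\Delta)^su=\lambda u+u^{(n+2)/(n-2)}$
in a bounded domain, with zero exterior data. Solutions are known to exist above a variational threshold $\lambda^*$. For all $n\ge3$ and $0<s<1$, we prove that the Sobolev quotient has a minimizer at $\lambda^*$ and that solutions persist below $\lambda^*$. In dimension three, the threshold is not the one given by the Robin function, so Druet's theorem has no mixed analogue. If $n<6-4s$, we find a second solution. In a ball, the positive sol utions have uniformly bounded energy if and only if $n\le6-4s$. If $n>6-4s$, an arbitrarily weak nonlocal diffusion replaces the unique Brezis--Nirenberg solution by infinitely many positive solutions, for a whole interval of values of $\lambda$.
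\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

At the critical Sobolev exponent, lower order terms decide whether a Dirichlet problem can be solved. In this paper, one of these terms is a second diffusion. We consider
\[
\LL=-\Delta+\eps(-\Delta)^s,\qquad 0<s<1,\quad\eps>0,
\]
on a smooth bounded domain $\Omega\subset\R^n$, $n\ge3$, and the problem
\begin{equation}\label{eq:P}
\LL u=\lambda u+u^p\ \text{ in }\Omega,\qquad u>0\ \text{ in }\Omega,\qquad u=0\ \text{ in }\R^n\setminus\Omega,
\end{equation}
where $p=\frac{n+2}{n-2}$ and $\lambda>0$. The potential theory of $\LL$ is developed in \cite{CKSV}. For regularity, maximum principles and symmetry, see \cite{BDVV22,SVWZ,BVDV}.

For $\eps=0$, this is the problem of Brezis and Nirenberg \cite{BN}. Let $\mu_1$ be the first Dirichlet eigenvalue of $-\Delta$. In a ball, a solution exists exactly when $\mu_0<\lambda<\mu_1$, where $\mu_0=0$ for $n\ge4$ and $\mu_0=\mu_1/4$ for $n=3$. It is unique \cite{KL,Sr,Zh}. In a general three-dimensional domain, Druet \cite{Dr} proved a conjecture of Brezis \cite{Br}: the Sobolev quotient has a minimizer if and only if the regular part of the Green function of $-\Delta-\lambda$ is positive at some point of the diagonal. In every dimension, minimizers are absent at the threshold value of $\lambda$.

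Throughout the paper, $(-\Delta)^s$ has symbol $|\xi|^{2s}$, functions in $H^1_0(\Omega)$ are extended by zero, and solutions are weak solutions in $H^1_0(\Omega)$. We write $[u]_s=\|(-\Delta)^{s/2}u\|_2$ and
\[
a=\frac{n-2}2,\qquad\kappa=2-2s,\qquad E(u)=\int_\Omega u^{p+1}\dd x .
\]
We call $E(u)$ the energy of a solution. Set
\begin{gather*}
Q_\lambda(u)=\|\nabla u\|_2^2+\eps[u]_s^2-\lambda\|u\|_2^2,\\
\Sigma=\{u\in H_0^1(\Omega):\|u\|_{p+1}=1\},\qquad S(\lambda)=\inf_\Sigma Q_\lambda .
\end{gather*}
Let $S$ be the best Sobolev constant, and let $\lambda_1$ and $\lambda_{1,s}$ be the first Dirichlet eigenvalues of $\LL$ and $\eps(-\Delta)^s$. The function $S(\lambda)$ is continuous, nonincreasing and at most $S$. It equals $S$ at $\lambda_{1,s}$ and vanishes at $\lambda_1$. Hence
\[
\lambda^*=\max\{\lambda:S(\lambda)=S\}\in[\lambda_{1,s},\lambda_1).
\]

The mixed problem was introduced by Biagi, Dipierro, Valdinoci and Vecchi \cite{BDVV25}. They proved that \eqref{eq:P} has a solution for $\lambda^*<\lambda<\lambda_1$, none for $\lambda\ge\lambda_1$, and none of energy at most $S^{n/2}$ for $\lambda\le\lambda_{1,s}$. Later work treats quasilinear operators \cite{dSFV}, concave perturbations \cite{BV}, and compactness for superlinear perturbations \cite{BBD}. To our knowledge, it has remained open whether $\lambda^*>\lambda_{1,s}$, whether $S(\lambda^*)$ is attained, whether $\lambda^*$ is the true threshold for existence, and whether uniqueness in a ball survives.

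Our first purpose is to answer the questions about $\lambda^*$. The tool is the two-term expansion of the fundamental solution obtained by Li, Wang and Xie \cite[Theorem~1.1]{LWX}. Let $\Phi$ and $N$ be the fundamental solutions of $-\Delta+(-\Delta)^s$ and $-\Delta$. Then $\Phi$ is smooth away from the origin and, as $x\to0$, $|\nabla\Phi(x)|=O(|x|^{1-n})$ and
\begin{equation}\label{eq:exp}
\Phi(x)-N(x)=
\begin{cases}
-(k_{n,s}+o(1))|x|^{4-2s-n},&n>4-2s,\\[1mm]
-\frac1{2\pi^2}\log\frac1{|x|}+O(1),&n=3,\ s=\frac12,\\[1mm]
C_{3,s}-(k_{3,s}+o(1))|x|^{1-2s},&n=3,\ s<\frac12,
\end{cases}
\end{equation}
where
\[
k_{n,s}=\frac{\Gamma\left(\frac{n-4+2s}{2}\right)}{2^{4-2s}\pi^{n/2}\,\Gamma(2-s)}.
\]
What matters here is the sign of each correction. We have $k_{n,s}>0$ in the first case and $k_{3,s}<0$ in the last. In the last case the symbol of $\Phi-N$ is integrable, so that
\begin{equation}\label{eq:C3}
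C_{3,s}=\frac1{(2\pi)^3}\int_{\R^3}\Big(\frac1{|\xi|^2+|\xi|^{2s}}-\frac1{|\xi|^2}\Big)\dd\xi<0 .
\end{equation}

We can now state our first result.

\begin{theorem}[The threshold]\label{thm:threshold}
Let $n\ge3$, $0<s<1$ and $\eps>0$.
\begin{enumerate}
\item For $\lambda<\lambda_1$, the infimum $S(\lambda)$ is attained if and only if $\lambda\ge\lambda^*$. Moreover, $\lambda^*>\lambda_{1,s}$.
\item There exists $\lambda_0\in(0,\lambda^*)$ such that \eqref{eq:P} has a solution for every $\lambda\in(\lambda_0,\lambda_1)$.
\end{enumerate}
\end{theorem}

Thus $\lambda^*$ is never the threshold for existence. For $\lambda<\lambda^*$ every solution has energy larger than $S^{n/2}$, so it cannot be found by global minimization.

Let $G_\lambda$ be the Dirichlet Green function of $\LL-\lambda$. If $n=3$ and $s<\frac12$, the Robin function
\[
m_\lambda(x)=\lim_{y\to x}\big(G_\lambda(x,y)-N(x-y)\big)
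\]
is finite, and we define $\Lambda=\sup\{\lambda\in(0,\lambda_1):m_\lambda<0\text{ in }\Omega\}$. In all other cases the limit is $-\infty$, and we put $\Lambda=\lambda_1$.

\begin{theorem}[The Robin threshold and a second solution]\label{thm:second}
\quad
\begin{enumerate}
\item If $n=3$ and $s<\frac12$, then $\lambda^*<\Lambda<\lambda_1$. In particular, for $\lambda^*<\lambda<\Lambda$ the infimum $S(\lambda)<S$ is attained, although $m_\lambda<0$ in $\Omega$.
\item If $n<6-4s$, then $\lambda_0<\lambda^*$ can be chosen so that \eqref{eq:P} has at least two solutions for every $\lambda\in(\lambda_0,\Lambda)$.
\end{enumerate}
\end{theorem}

The first assertion shows that Druet's criterion fails for every $s$ and every $\eps>0$. The condition $n<6-4s$ in the second one reads $a<\kappa$. It compares two effects on a bubble of width $\delta$: the interaction with a positive background, of order $\delta^a$, and the fractional energy, of order $\delta^\kappa$.

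Our second purpose is to show that this comparison governs the entire solution set in a ball.

\begin{theorem}[A critical dimension]\label{thm:energy}
Let $\Omega=B_1$, and fix $\eps>0$.
\begin{enumerate}
\item If $n\le6-4s$, there is $C$ such that $E(u)\le C$ for every $\lambda>0$ and every solution $u$ of \eqref{eq:P}.
\item If $n>6-4s$, there are solutions $(\lambda_k,u_k)$ with $\|u_k\|_\infty\to\infty$, and every such sequence satisfies $E(u_k)\to\infty$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Infinitely many positive solutions]\label{thm:infinite}
Let $\Omega=B_1$ and $n>6-4s$, and let $K\subset(\mu_0,\mu_1)$ be a compact interval. There exists $\eps_0>0$ such that, for every $\eps\in(0,\eps_0)$ and every $\lambda\in K$, problem \eqref{eq:P} has a sequence of solutions $u_k$ with $E(u_k)\to\infty$.
\end{theorem}

Theorem~\ref{thm:infinite} applies to every $s$ when $n\ge6$, and to $s>\frac34,\frac12,\frac14$ when $n=3,4,5$, respectively. By Theorem~\ref{thm:energy}, its conclusion is false in all remaining cases. The substitution $u\mapsto R^{-a}u(\cdot/R)$ with $R^\kappa=\eps$ turns \eqref{eq:P} into the same problem on $R\Omega$ with parameters $(1,\lambda R^{-2})$. So the theorem also concerns $-\Delta+(-\Delta)^s$ in small balls. We do not determine the smallest admissible $\lambda$, nor the number of solutions in a general domain.

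Related phenomena are known for local equations. For supercritical powers, the branch of radial solutions oscillates with decreasing amplitude around one value of $\lambda$ \cite{BuN,MP}. Towers with a prescribed number of bubbles exist when the power is sufficiently close to $p$ from above \cite{dPDM}. Blow-up with infinite energy, with a flatness threshold $\frac{n-2}2$, occurs for the scalar curvature equation \cite{CL}. In Theorem~\ref{thm:infinite}, the power is exactly critical, all parameters are fixed, and the oscillation does not die out. The condition $n>6-4s$ also appears, as a technical hypothesis, in a construction of entire solutions in \cite{BDQ}.

Let us outline the proofs. Theorem~\ref{thm:threshold} is proved on the dual side, in the spirit of Schoen's test function \cite{Sc} and of its integral version in \cite{HY}. If $G_\lambda-N$ is negative near the diagonal, then concentrated functions cannot bring $Q_\lambda$ below $S$. When $n\ge4-2s$, the expansion \eqref{eq:exp} gives this sign for every $\lambda$. When $n=3$ and $s<\frac12$, the positive term $-k_{3,s}|x|^{1-2s}$ forces $S(\lambda)<S$ as soon as $m_\lambda$ has a zero, and this gives the sign at $\lambda^*$. The second solution is a mountain pass between the first one and a bubble, with an energy estimate of the type used by Tarantello \cite{Ta}.

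In a ball, we show that the nonlocal term acts as a small potential in the Emden--Fowler equation. Each solution then traces a curve in the phase plane, which turns once for every bubble. If $a>\kappa$, the number of turns is unbounded along a continuum of solutions. For small $\eps$, the final angle of the curve controls $\lambda$, so $\lambda$ sweeps across $K$ during every additional turn.

The paper is arranged as follows. Sections~\ref{sec:threshold} and~\ref{sec:second} contain the proofs of Theorems~\ref{thm:threshold} and~\ref{thm:second}. The results in a ball are proved in Section~\ref{sec:ball}. The appendix collects the facts on Green functions and interior regularity that are used along the way.

\section{Proof of Theorem \ref{thm:threshold}}\label{sec:threshold}

By scaling, we assume $\eps=1$ in this section and the next. Put $q=\frac{2n}{n+2}$ and
\[
U(x)=\big(n(n-2)\big)^{a/2}(1+|x|^2)^{-a},\qquad U_\delta(x)=\delta^{-a}U(x/\delta).
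\]
Then $U=N*U^p$ and $\int U^{p+1}=S^{n/2}$. We identify kernels with integral operators. For $0<\lambda<\lambda_1$, $f\in L^q(\Omega)$ and $u\in H^1_0(\Omega)$, the Cauchy--Schwarz inequality and duality give
\begin{equation}\label{eq:dual}
\begin{gathered}
\langle f,u\rangle^2\le Q_\lambda(u)\langle f,G_\lambda f\rangle,\\
S(\lambda)\langle f,G_\lambda f\rangle\le\|f\|_q^2,\qquad S\langle f,N*f\rangle\le\|f\|_q^2 .
\end{gathered}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:threshold}]
Define
\[
D(\lambda)=\lim_{r\to0}\ \sup\big\{G_\lambda(x,y)-N(x-y):\ x,y\in\Omega,\ 0<|x-y|<r\big\}.
\]
The first two steps show that
\begin{equation}\label{eq:D}
D(\lambda)<0\quad\text{for }0<\lambda<\Lambda,\qquad\text{and}\qquad\lambda^*<\Lambda .
\end{equation}
By Lemma~\ref{lem:Green}, with $W_\lambda(x,y)=\int_\Omega G_0(x,z)G_\lambda(z,y)\dd z$,
\begin{equation}\label{eq:upper}
G_\lambda(x,y)-N(x-y)\le(\Phi-N)(x-y)+\lambda W_\lambda(x,y).
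\end{equation}

\medskip
\noindent\textbf{Step 1. The case $n\ge4-2s$.}
Both kernels in $W_\lambda$ are bounded by a multiple of $N$. Hence, as $|x-y|\to0$, $W_\lambda(x,y)$ is $O(|x-y|^{4-n})$ for $n\ge5$, $O(\log\frac1{|x-y|})$ for $n=4$, and $O(1)$ for $n=3$. In each case the negative term in \eqref{eq:exp} dominates. Thus $D(\lambda)=-\infty$ for all $\lambda<\lambda_1$, and \eqref{eq:D} holds.

\medskip
\noindent\textbf{Step 2. The case $n=3$ and $s<\frac12$.}
Fix $x_0\in\Omega$ and $\beta\in(1-2s,1)$. By Lemma~\ref{lem:regular} and \eqref{eq:exp}, the function $G_\lambda-N$ extends continuously to $\Omega\times\Omega$. Since $k_{3,s}<0$, there are $c,\rho>0$ such that
\begin{equation}\label{eq:cusp}
\begin{aligned}
G_\lambda(x,y)-N(x-y)\ge{}& m_\lambda(x_0)+c|x-y|^{1-2s}\\
&-C\big(|x-x_0|^\beta+|y-x_0|^\beta\big)
\end{aligned}
\end{equation}
for $x,y\in B_\rho(x_0)$.

Suppose that $m_\lambda(x_0)\ge0$, and let $f=U_\delta^5(\cdot-x_0)\chi_{B_\rho(x_0)}$. We have $\|f\|_q^2\le S^{5/2}$ and
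\[
\langle f,N*f\rangle\ge S^{3/2}-2\int_{|x|>\rho}U_\delta^6\dd x\ge S^{-1}\|f\|_q^2-C\delta^3 .
\]
Since $|x|^\beta U^5$ is integrable, a change of variables in \eqref{eq:cusp} gives
\[
\langle f,G_\lambda f\rangle-S^{-1}\|f\|_q^2\ge c\,\delta^{2-2s}-C\delta^{1+\beta}-C\delta^3 .
\]
The right side is positive for small $\delta$, so $S(\lambda)<S$ by \eqref{eq:dual}. As $S(\lambda^*)=S$, we conclude that
\begin{equation}\label{eq:mneg}
m_{\lambda^*}<0\quad\text{in }\Omega .
\end{equation}

Next, let $x_k,y_k\to x_0\in\overline\Omega$ be a sequence realizing $D(\lambda)$. If $x_0\in\Omega$, then $D(\lambda)=m_\lambda(x_0)$. If $x_0\in\partial\Omega$, then $D(\lambda)\le C_{3,s}<0$ by \eqref{eq:upper}, \eqref{eq:C3} and Lemma~\ref{lem:regular}. Hence $D(\lambda)<0$ if and only if $m_\lambda<0$ in $\Omega$. By Lemma~\ref{lem:regular}, $D$ is nondecreasing and continuous in $\lambda$. Therefore \eqref{eq:mneg} implies \eqref{eq:D}.

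\medskip
\noindent\textbf{Step 3. A Sobolev inequality for concentrated functions.}
We claim that, for each $\lambda\in(0,\Lambda)$, there is $\sigma>0$ such that
\begin{equation}\label{eq:local}
Q_\lambda(u)\ge S\qquad\text{for all }u\in\Sigma\text{ with }\|u\|_2\le\sigma .
\end{equation}
Otherwise there are $u_k\in\Sigma$ with $Q_\lambda(u_k)<S$ and $\|u_k\|_2\to0$. Since $Q_\lambda(|u|)\le Q_\lambda(u)$, we may take $u_k\ge0$. By interpolation $[u_k]_s\to0$, so $\|\nabla u_k\|_2^2\to S$. By \cite{Li}, along a subsequence $u_k^{p+1}\dd x$ converges to a unit point mass at some $x_0\in\overline\Omega$. The function $f=u_k^p$ satisfies $\|f\|_q=1$ and, by \eqref{eq:dual},
\begin{equation}\label{eq:big}
\langle f,G_\lambda f\rangle>S^{-1}.
\end{equation}

By \eqref{eq:D}, there are $c,r>0$ such that $G_\lambda(x,y)\le N(x-y)-c$ for $|x-y|<r$. Put $d(\rho)=\|f\|_{L^q(\Omega\setminus B_\rho(x_0))}$. Then $d(r/4)\to0$ as $k\to\infty$, while $d(r/2)>0$ by \eqref{eq:big} and \eqref{eq:dual}.

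Fix $\gamma>0$ with $2\gamma(n-2)<2-q$. Starting from $\rho_0=r/2$, define $\rho_{j+1}=\rho_j-d(\rho_j)^\gamma$, and stop at the first $j$ with $d(\rho_{j+1})\le2d(\rho_j)$. Until then $d(\rho_j)$ at least doubles at each step. By induction, the total displacement is at most $Cd(r/4)^\gamma$, which is less than $r/4$ for large $k$. Hence the process stops, and we obtain $\rho\in[r/4,r/2]$ with
\[
d:=d(\rho)>0,\qquad d(\rho-d^\gamma)\le2d .
\]

Write $f=g+h$, where $g=f\chi_{B_\rho(x_0)}$. Then
\[
\langle g,G_\lambda g\rangle\le S^{-1}\|g\|_q^2-c\|g\|_1^2\le S^{-1}(1-d^q)-c\|g\|_1^2 .
\]
The part of $g$ outside $B_{\rho-d^\gamma}(x_0)$ has $L^q$ norm at most $2d$. The rest of $g$ lies at distance at least $d^\gamma$ from the support of $h$, and $\|h\|_1\le Cd$. Since $G_\lambda\le CN$,
\begin{align*}
2\langle g,G_\lambda h\rangle+\langle h,G_\lambda h\rangle
&\le Cd^{1-\gamma(n-2)}\|g\|_1+Cd^2\\
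&\le c\|g\|_1^2+Cd^{2-2\gamma(n-2)} .
\end{align*}
The last term is $o(d^q)$. Adding the two estimates contradicts \eqref{eq:big}, which proves \eqref{eq:local}.

If $\lambda<\bar\lambda<\Lambda$, then \eqref{eq:local} at $\bar\lambda$ gives, with $\sigma=\sigma(\bar\lambda)$,
\begin{equation}\label{eq:barrier}
Q_\lambda(u)\ge S+(\bar\lambda-\lambda)\|u\|_2^2\qquad\text{for }u\in\Sigma,\ \|u\|_2\le\sigma .
\end{equation}

\medskip
\noindent\textbf{Step 4. Minimizers.}
Let $0<\lambda<\lambda_1$, and let $u_k\in\Sigma$ be a minimizing sequence with weak limit $u$. Put $t=\|u\|_{p+1}$. The embedding of $H^1_0(\Omega)$ in $H^s(\R^n)$ is compact, so the Brezis--Lieb lemma \cite{BL} gives
\begin{equation}\label{eq:BL}
S(\lambda)=Q_\lambda(u)+\lim\|\nabla(u_k-u)\|_2^2\ge S(\lambda)t^2+S(1-t^{p+1})^{\frac2{p+1}} .
\end{equation}
If $\lambda>\lambda^*$, this forces $t=1$, and $u$ is a minimizer. If $\lambda=\lambda^*$, it forces $t\in\{0,1\}$.

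Fix $\bar\lambda\in(\lambda^*,\Lambda)$ and the corresponding $\sigma$. Choose $\nu_k\downarrow\lambda^*$ with $\nu_k<\bar\lambda$, and minimizers $u_k$ of $S(\nu_k)<S$. By \eqref{eq:barrier}, $\|u_k\|_2>\sigma$. Thus $(u_k)$ is a minimizing sequence for $S(\lambda^*)$ whose weak limit is not zero. By \eqref{eq:BL}, $S(\lambda^*)$ has a minimizer $u^*\ge0$, and $\|u^*\|_2>\sigma$ by \eqref{eq:barrier}.

A minimizer $u$ for some $\lambda<\lambda^*$ would satisfy $Q_{\lambda^*}(u)<S$, which is impossible. Finally, $S$ is not attained in $\Omega$, so $\|\nabla u^*\|_2^2>S$. Hence $[u^*]_s^2<\lambda^*\|u^*\|_2^2$ and $\lambda_{1,s}<\lambda^*$. This proves (1).

\medskip
\noindent\textbf{Step 5. Solutions below the threshold.}
For $\lambda\in[\lambda^*,\lambda_1)$, a multiple of a nonnegative minimizer solves \eqref{eq:P}. Its energy is $S(\lambda)^{n/2}$.

Put $2\eta=(\bar\lambda-\lambda^*)\sigma^2$, and choose $\lambda_0\in(0,\lambda^*)$ with $Q_{\lambda_0}(u^*)<S+\eta$. For $\lambda_0<\lambda<\lambda^*$, let
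\[
\mu=\inf\{Q_\lambda(u):u\in\Sigma,\ \|u\|_2\ge\sigma\}\in[S,S+\eta).
\]
By \eqref{eq:barrier}, $Q_\lambda\ge S+2\eta$ where $\|u\|_2=\sigma$. Ekeland's principle, applied to a nonnegative minimizing sequence, therefore gives a Palais--Smale sequence for $Q_\lambda|_\Sigma$ in $\{\|u\|_2>\sigma\}$ whose negative parts tend to zero. Its weak limit $w\ge0$ satisfies
\[
\LL w-\lambda w=\mu w^p,\qquad\|w\|_2\ge\sigma,\qquad\|w\|_{p+1}\le1 .
\]
By Lemma~\ref{lem:Green}, $w>0$. Hence $\mu^{1/(p-1)}w$ solves \eqref{eq:P}, with energy less than $(S+\eta)^{n/2}$.
\end{proof}

\section{Proof of Theorem \ref{thm:second}}\label{sec:second}

\begin{proof}
We proved $\lambda^*<\Lambda$ in \eqref{eq:D}. If $n=3$ and $s<\frac12$, Lemma~\ref{lem:regular} gives $\Lambda<\lambda_1$. This proves (1). From now on assume $a<\kappa$, so that $n\le5$ and $p+1>3$. Put $B=S^{n/2}$.

\medskip
\noindent\textbf{Step 1. A path of low energy.}
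Let $\lambda\in[\lambda^*,\Lambda)$, and let $u$ be a solution with $E(u)=A:=S(\lambda)^{n/2}\le B$. We may assume $0\in\Omega$. Set $\varphi=\zeta U_\delta$, where $\zeta\in C_c^\infty(\Omega)$ is a cutoff equal to $1$ near $0$.

Choose $s'$ with $a<2-2s'<\min\{\kappa,2a\}$, and let $t=2n/(n+2-2s')$. Then $\nabla U\in L^t(\R^n)$, and the Sobolev inequality gives
\[
[\varphi]_s\le C[\varphi]_{s'}\le C\|\nabla\varphi\|_t\le C\delta^{1-s'} .
\]
Together with the standard estimates of \cite{BN}, this shows that
\[
Q_\lambda(\varphi)\le B+o(\delta^a),\qquad\int\varphi^{p+1}\dd x=B+o(\delta^a).
\]
The integrals $X=\int u^p\varphi$ and $Y=\int u\varphi^p$ are both comparable to $\delta^a$.

For $x,y\ge0$ and $p+1\ge3$, we have
\[
(x+y)^{p+1}\ge x^{p+1}+y^{p+1}+(p+1)(x^py+xy^p).
\]
Hence, if $\alpha,\beta\ge0$ and $\alpha+\beta=2$, the value of $Q_\lambda$ at the normalization of $\alpha u+\beta\varphi$ is at most
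\[
\frac{\alpha^2A+\beta^2B+2\alpha\beta X+o(\delta^a)}
{\big(\alpha^{p+1}A+\beta^{p+1}B+(p+1)(\alpha^p\beta X+\alpha\beta^pY)+o(\delta^a)\big)^{2/(p+1)}} .
\]
Without the terms depending on $\delta$, this quotient is at most $(A+B)^{2/n}$ by H\"older's inequality, with equality only for $\alpha=\beta=1$. At that point, the terms depending on $\delta$ change its logarithm by $-2Y/(A+B)+o(\delta^a)$. The change therefore remains negative for $(\alpha,\beta)$ in a fixed neighborhood of $(1,1)$. Consequently, for small $\delta$, we have a path $\gamma$ in $\Sigma$ from $u/\|u\|_{p+1}$ to $\varphi/\|\varphi\|_{p+1}$ with
\begin{equation}\label{eq:path}
\max_\gamma Q_\lambda<\big(S(\lambda)^{n/2}+B\big)^{2/n}.
\end{equation}

\medskip
\noindent\textbf{Step 2. The mountain pass.}
By \eqref{eq:barrier}, there are $\sigma,\eta>0$ such that $Q_\lambda\ge S+2\eta$ on $\Sigma\cap\{\|u\|_2=\sigma\}$. The first endpoint of $\gamma$ has $L^2$ norm larger than $\sigma$. For small $\delta$, the second endpoint has $L^2$ norm smaller than $\sigma$, and $Q_\lambda<S+\eta$ at both. The mountain pass level $c$ for paths with these endpoints thus satisfies
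\begin{equation}\label{eq:level}
(S+2\eta)^{n/2}\le c^{n/2}<S(\lambda)^{n/2}+B\le2B .
\end{equation}
For $\lambda<\lambda^*$, we use the path built for $\lambda^*$, with $\sigma$ and $\eta$ as in Step~5 of Section~\ref{sec:threshold}. The inequalities on the path are strict and $S(\lambda)=S$. Hence, after increasing $\lambda_0$, \eqref{eq:level} also holds for $\lambda_0<\lambda<\lambda^*$.

Replacing a path by its absolute value does not increase $Q_\lambda$. The quantitative deformation lemma \cite{Wi} therefore gives a Palais--Smale sequence $w_k\in\Sigma$ at level $c$ whose negative parts tend to zero. Put $z_k=c^{1/(p-1)}w_k$, so that $\int|z_k|^{p+1}=c^{n/2}$. A weak limit $z\ge0$ of this sequence is either zero or a solution of \eqref{eq:P}.

\medskip
\noindent\textbf{Step 3. Compactness.}
The operator $(-\Delta)^s-\lambda$ is compact from $H^1_0(\Omega)$ to $H^{-1}(\Omega)$. Hence $z_k-z$ is a weakly null Palais--Smale sequence for the equation $-\Delta w=|w|^{p-1}w$. By Struwe's theorem \cite{St}, $c^{n/2}-E(z)$ is a finite sum of energies of nontrivial solutions in $\R^n$ or in a half-space. Each of these energies is either $B$ or at least $2B$.

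Since $B<c^{n/2}<2B$, we have $z\neq0$. Then $E(z)\ge S(\lambda)^{n/2}$, and \eqref{eq:level} shows that the sum is empty. Thus $E(z)=c^{n/2}$. The solution found in Section~\ref{sec:threshold} has energy less than $(S+\eta)^{n/2}$, so the two are different.
\end{proof}

\section{Proofs of the results in a ball}\label{sec:ball}

Let $\Omega=B_1$ and $0<\eps\le\bar\eps$. Every solution has $\lambda<\lambda_1$, so $\lambda$ is bounded in terms of $\bar\eps$. By Lemma~\ref{lem:Green} and the symmetry theorem of \cite{BVDV}, every solution is continuous, radial and decreasing in $r=|x|$. We write
\[
u(x)=r^{-a}v(t),\qquad t=\log r,\qquad H=\frac12v'^2-\frac{a^2}2v^2+\frac{v^{p+1}}{p+1}.
\]
Then $E(u)=|\mathbb S^{n-1}|\int_{-\infty}^0v^{p+1}\dd t$. The point of the first lemma is that its constants do not depend on $\|u\|_\infty$.

\begin{lemma}\label{lem:ODE}
There is $C=C(n,s,\bar\eps)$ such that $v\le C$, and $u\le C(1-r)$ for $\frac12\le r\le1$. For $t,t'\le-\log2$,
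\begin{gather}
v(t')\le Ce^{a|t-t'|}v(t),\qquad|v'(t)|\le Cv(t),\label{eq:Harnack}\\
v''=a^2v-v^p+\omega v,\qquad\omega=\eps e^{\kappa t}\,\frac{r^{2s}(-\Delta)^su}{u}-\lambda e^{2t},\label{eq:ODE}
\end{gather}
and $r^{2s}|(-\Delta)^su|\le Cu$. Moreover, $v$ is bounded in $C^{2,1/2}$ on this half-line, and
\begin{equation}\label{eq:H}
|\omega(t)|\le Ce^{\kappa t},\qquad H(t)=\int_{-\infty}^t\omega vv'\dd\tau,\qquad|H(t)|\le Ce^{\kappa t}.
\end{equation}
\end{lemma}

\begin{proof}
Put $F=\lambda u+u^p$. By Lemma~\ref{lem:Green} and the formula for radial solutions of the Poisson equation,
\begin{equation}\label{eq:radial}
u(r)\asymp\int_{B_1}\big(\max\{r,|y|\}^{2-n}-1\big)F(y)\dd y,
\end{equation}
with uniform constants. For $r\le\frac34$, restricting the integral to $B_r$ gives $u(r)\ge cr^2u(r)^p$. Thus $v\le C$, also for $r>\frac34$ by monotonicity. It follows that $\|F\|_1\le C$, and \eqref{eq:radial} gives the bound near the boundary. Comparing the kernels in \eqref{eq:radial}, we also obtain
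\[
u(r)\le u(r')\le C(r/r')^{n-2}u(r)\qquad\text{for }0<r'\le r\le\tfrac34 .
\]
This is the first inequality in \eqref{eq:Harnack}.

For $r\le\frac12$, the function $w(x)=u(rx)/u(r)$ satisfies $0\le w\le C(1+|x|^{2-n})$ in $\R^n$ and
\[
-\Delta w+\eps r^\kappa(-\Delta)^sw=\lambda r^2w+v(t)^{p-1}w^p\qquad\text{in }\{\tfrac12<|x|<\tfrac32\}.
\]
Two applications of Lemma~\ref{lem:interior} bound $w$ in $C^{2,1/2}$ near the unit sphere. This gives the estimates for the derivatives of $v$ and for $(-\Delta)^su$. Equation \eqref{eq:ODE} follows from $-\Delta u=r^{-a-2}(a^2v-v'')$. Finally, $H'=\omega vv'$, and $H(-\infty)=0$ because $u$ is bounded.
\end{proof}

The equation $v''=a^2v-v^p$ has the equilibrium $v_*=a^a$, at which $H=H_*<0$. Its positive solutions with $H=0$ are the translates of $V(t)=e^{at}U(e^t)$, and $\max V>v_*$.

Fix $b\in(a/2,a)$ with $p(a-b)<2$. If $a>\kappa$, we also require $b>\kappa$. Choose $\ell\in(0,v_*)$ and $T_0\ge\log2$, depending only on $n,s,\bar\eps$, so that for $t\le-T_0$
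\begin{equation}\label{eq:T0}
|H|\le\tfrac12|H_*|,\qquad\text{and}\qquad v''\ge b^2v\quad\text{wherever }v\le\ell .
\end{equation}

\begin{lemma}\label{lem:bubbles}
\quad
\begin{enumerate}
\item If $v\le\ell$ on $[t_1,t_2]$, where $t_2\le-T_0$, then on this interval
\[
v(t)\le v(t_1)e^{-b(t-t_1)}+v(t_2)e^{-b(t_2-t)} .
\]
If $t_1=-\infty$, the first term is omitted.
\item If $v_k$ come from solutions, $t_k\to-\infty$ and $v_k(t_k)\ge\ell$, then a subsequence of $v_k(t_k+\cdot)$ converges in $C^2_{\rm loc}(\R)$ to a translate of $V$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first assertion is the maximum principle for $v''\ge b^2v$. In the second, Lemma~\ref{lem:ODE} gives a positive limit solving $v''=a^2v-v^p$ with $H=0$.
\end{proof}

For $T\ge T_0$, let $Z_T(u)$ be the number of points $t\le-T$ with $v(t)=v_*$. At such points $v'^2\ge|H_*|$ by \eqref{eq:T0}. Since $v'$ and $v''$ are bounded, these points are uniformly separated, and
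\begin{equation}\label{eq:ZE}
E(u)\ge c\,Z_T(u).
\end{equation}

\begin{lemma}\label{lem:turns}
Let $a>\kappa$, and fix $\eps>0$ and $T\ge T_0$. If $(\lambda_k,u_k)$ are solutions with $\|u_k\|_\infty\to\infty$, then $Z_T(u_k)\to\infty$.
\end{lemma}

\begin{proof}
Suppose not. Along a subsequence, $Z_T(u_k)$ is constant, and each of the ordered points where $v_k=v_*$ converges in $[-\infty,-T]$.

If $v_k\le\ell$ on a fixed half-line $(-\infty,-L]$, then Lemma~\ref{lem:bubbles}(1) gives $u_k\le Cr^{b-a}$. Since $p(a-b)<2$, \eqref{eq:radial} would then bound $u_k(0)$. Hence $v_k(t_k)>\ell$ for some $t_k\to-\infty$, along a subsequence. By Lemma~\ref{lem:bubbles}(2), some point where $v_k=v_*$ tends to $-\infty$. Let $\tau_k$ be the last one that does so.

There is $L$ such that $v_k\le\ell$ on $[\tau_k+L,-L]$ for all large $k$. Otherwise Lemma~\ref{lem:bubbles}(2) would produce a later such point tending to $-\infty$. By Lemma~\ref{lem:bubbles}(1),
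\begin{equation}\label{eq:neck}
v_k(\tau_k+\sigma)\le Ce^{-b\sigma}\qquad\text{for }0\le\sigma\le|\tau_k|/2 .
\end{equation}
Since $|H_k|\le Cv_k^2$, we obtain
\begin{equation}\label{eq:Hsmall}
|H_k(\tau_k/2)|\le Ce^{b\tau_k}.
\end{equation}

We now compute the same quantity from \eqref{eq:H}. Along a subsequence, $\tilde u_k(x)=e^{a\tau_k}u_k(e^{\tau_k}x)$ converges in $C^2_{\rm loc}(\R^n\setminus\{0\})$ to $U_\delta$ for some $\delta>0$. Moreover $\tilde u_k\le C|x|^{-a}$. Hence $(-\Delta)^s\tilde u_k\to(-\Delta)^sU_\delta$ pointwise away from the origin. In
\[
e^{-\kappa\tau_k}H_k(\tau_k/2)=\int_{-\infty}^{|\tau_k|/2}e^{-\kappa\tau_k}(\omega_kv_kv_k')(\tau_k+\sigma)\dd\sigma,
\]
the integrand is bounded by $Ce^{\kappa\sigma}\min\{1,e^{-2b\sigma}\}$, by \eqref{eq:neck}. The term containing $\lambda_k$ tends to zero because $\kappa<2$. By dominated convergence, the limit is
\[
\frac{\eps}{|\mathbb S^{n-1}|}\int_{\R^n}(aU_\delta+x\cdot\nabla U_\delta)\,(-\Delta)^sU_\delta\dd x
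=-\frac{\eps\kappa}{2|\mathbb S^{n-1}|}[U_\delta]_s^2<0 .
\]
The equality follows by differentiating $[U_\delta]_s^2=\delta^\kappa[U]_s^2$ in $\delta$. Here $[U]_s<\infty$ because $n>4-2s$. Thus $|H_k(\tau_k/2)|\ge ce^{\kappa\tau_k}$, which contradicts \eqref{eq:Hsmall} since $b>\kappa$.
\end{proof}

\begin{lemma}\label{lem:continuum}
For every $\eps>0$, there is a connected set $\mathcal C\subset\R\times C(\overline{B_1})$, consisting of $(\lambda_1,0)$ and of solutions $(\lambda,u)$ of \eqref{eq:P}, on which $\|u\|_\infty$ is unbounded.
\end{lemma}

\begin{proof}
With $u=\lambda^{1/(p-1)}w$, the problem becomes $w=\lambda G_0(w+w^p)$. By Lemma~\ref{lem:Green}, the right side is a compact map of the positive cone. Its linearization at zero is $\lambda G_0$, and $1/\lambda_1$ is the only eigenvalue of $G_0$ with a nonnegative eigenfunction. Dancer's global bifurcation theorem \cite{Da} then gives an unbounded continuum of positive solutions $(\lambda,w)$ emanating from $(\lambda_1,0)$. On it, $0<\lambda\le\lambda_1$. Let $\mathcal C$ be its image in the variables $(\lambda,u)$.

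If $u$ were bounded on $\mathcal C$, there would be solutions with $\lambda_k\to0$ converging uniformly to a solution of $u=G_0u^p$. The limit is not zero, since $1\le C(\lambda_k+\|u_k\|_\infty^{p-1})$. However, $\LL u=u^p$ has no positive solution in a star-shaped domain \cite{RS,BDVV25}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:energy}]
Take $\bar\eps=\eps$. Assertion (2) follows from Lemmas~\ref{lem:turns} and~\ref{lem:continuum} and from \eqref{eq:ZE}.

To prove (1), assume $a\le\kappa$ and $E(u_k)\to\infty$. By Lemma~\ref{lem:bubbles}(1), a subinterval of $(-\infty,-T_0]$ on which $v_k\le\ell$ contributes a bounded amount to the energy. Hence the first point at which $v_k=\ell$ exists and tends to $-\infty$. We pass to a subsequence. By Lemma~\ref{lem:bubbles}(2), $v_k$ falls below $\ell$ again at a point $\sigma_k$ within a bounded distance of the first one. As the energy is unbounded, $v_k$ returns to $\ell$ at a next point $t_k>\sigma_k$, and $t_k\to-\infty$.

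Let $\nu_k$ be the minimum of $v_k$ on $[\sigma_k,t_k]$, attained at the interior point $\tau_k$. Then $H_k(\tau_k)\le-c\nu_k^2$. On $[\sigma_k,\tau_k]$ we have $v_k\le\ell e^{-b(t-\sigma_k)}+\nu_k$. Since $|\omega_k|\le Ce^{at}$ and $2b>a$, \eqref{eq:H} gives
\[
c\nu_k^2\le C\int_{-\infty}^{\tau_k}e^{at}v_k^2\dd t\le Ce^{a\sigma_k}+Ce^{a\tau_k}\nu_k^2 .
\]
Thus $\nu_k^2\le Ce^{a\sigma_k}$ for large $k$. On the other hand, \eqref{eq:Harnack} gives
\[
\nu_k\ge ce^{-a(\tau_k-\sigma_k)},\qquad\nu_k\ge ce^{-a(t_k-\tau_k)},
\]
and hence $\nu_k^2\ge ce^{a\sigma_k}e^{-at_k}$. It follows that $t_k$ is bounded below, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:infinite}]
Take $\bar\eps=1$, and write $K=[\lambda_-,\lambda_+]$.

\medskip
\noindent\textbf{Step 1. The angle.}
Consider first the classical problem $\eps=0$ with $\lambda\ge\lambda_-$. By uniqueness \cite{KL,Sr,Zh}, its solutions are multiples of minimizers, at levels uniformly smaller than $S$ \cite{BN}. They are therefore precompact in $H^1_0(B_1)$. By the Brezis--Kato argument \cite{BK}, they are bounded in $L^\infty$ by a constant $M$.

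Put $2c_0^2=a^2(1-\frac2{p+1})$. Choose $T\ge T_0$, independent of $\eps\le1$, such that
\begin{equation}\label{eq:T}
v_*e^{aT}>M,\qquad\lambda_1e^{-2T}\le c_0^2 .
\end{equation}
By \eqref{eq:T0}, the curve $(v_*-v,v')$ avoids the origin for $t\le-T$, and it tends to $(v_*,0)$ as $t\to-\infty$. Write
\[
(v_*-v,\,v')=\varrho\,(\cos\theta,\sin\theta),\qquad\theta(-\infty)=0,
\]
with $\varrho>0$ and $\theta$ continuous, and define $\Theta(u)=\theta(-T)$. We set $\Theta(0)=0$.

If solutions $u_k$ converge uniformly, then $v_k+|v_k'|\le Ce^{at}$, so $(v_k,v_k')$ converges uniformly on $(-\infty,-T]$ by Lemma~\ref{lem:ODE}. Hence $\Theta$ is continuous on $\mathcal C$. At a point where $v=v_*$, a direct computation gives $\theta'=1$. So $\theta$ crosses the values $\frac\pi2+j\pi$ only upward, and
\begin{equation}\label{eq:ThetaZ}
|\Theta(u)-\pi Z_T(u)|\le\frac\pi2 .
\end{equation}
By Lemmas~\ref{lem:turns} and~\ref{lem:continuum}, $\Theta$ is unbounded above on $\mathcal C$.

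\medskip
\noindent\textbf{Step 2. The limit $\eps\to0$.}
Let $(\lambda_k,u_k)$ be any solutions with $\eps_k\to0$. By Lemma~\ref{lem:ODE}, a subsequence converges to $(\lambda,u_0)$, where $u_0\ge0$ is radial and nonincreasing, vanishes on $\partial B_1$, and solves
\[
-\Delta u_0=\lambda u_0+u_0^p\qquad\text{in }B_1\setminus\{0\}.
\]
The convergence $v_k\to v_0$ holds in $C^2_{\rm loc}((-\infty,-T])$. Passing to the limit in \eqref{eq:H} and integrating by parts, we find
\[
H_0(t)=-\lambda\int_{-\infty}^te^{2\tau}v_0v_0'\dd\tau\ge-\frac\lambda2e^{2t}v_0(t)^2 .
\]
Since $v_*^{p-1}=a^2$, this and \eqref{eq:T} imply
\begin{equation}\label{eq:noneck}
|v_0'|\ge c_0v_0\qquad\text{wherever }t\le-T\text{ and }v_0\le v_* .
\end{equation}

Suppose that $0<v_0(t_1)\le v_*$ and $v_0'(t_1)>0$ for some $t_1\le-T$. By \eqref{eq:Harnack} and \eqref{eq:noneck}, $v_0'$ cannot vanish to the left of $t_1$. Thus $v_0'\ge c_0v_0>0$ on $(-\infty,t_1]$, and $v_0$ and $v_0'$ decay exponentially. It follows that $u_0\in H^1_0(B_1)$. Since a point has zero capacity, $u_0$ is then a positive solution of the classical problem in the whole ball.

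\medskip
\noindent\textbf{Step 3. The angle controls $\lambda$.}
We claim that there are $\vartheta\in(0,\frac\pi4)$ and $\eps_0>0$ such that every solution with $\eps<\eps_0$ satisfies
\begin{equation}\label{eq:phase}
\Theta(u)\in\pi+2\pi\mathbb Z\ \Longrightarrow\ \lambda<\lambda_-,\qquad
\Theta(u)\in\vartheta+2\pi\mathbb Z\ \Longrightarrow\ \lambda>\lambda_+ .
\end{equation}

Suppose that the first implication fails along a sequence $\eps_k\to0$. The limit in Step~2 has $\lambda\ge\lambda_-$ and $v_0'(-T)=0$. By \eqref{eq:T0}, it also has $v_0(-T)>v_*$. The function $v_0$ is strictly concave where $v_0>v_*$. Hence $v_0(t_1)=v_*$ and $v_0'(t_1)>0$ for some $t_1<-T$. By Step~2, $u_0$ is a classical solution. But $u_0(e^{-T})>v_*e^{aT}>M$, a contradiction.

For the second implication, fix $\vartheta$ so small that
\[
\eta:=\big(c_0^{-1}e^{aT}v_*\tan\vartheta\big)^{p-1}\qquad\text{satisfies}\qquad(1-\eta a^{-2})\mu_1>\lambda_+ .
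\]
If the implication fails along a sequence $\eps_k\to0$, the limit has $\lambda\le\lambda_+$ and
\[
v_0'(-T)=(v_*-v_0(-T))\tan\vartheta,\qquad 0<v_0(-T)<v_* .
\]
The strict inequalities follow from \eqref{eq:Harnack} and \eqref{eq:T0}. By Step~2, $u_0\in H_0^1(B_1)$ is a solution and $v_0$ increases on $(-\infty,-T]$. By \eqref{eq:noneck}, $v_0(-T)\le c_0^{-1}v_*\tan\vartheta$. Since $u_0$ is nonincreasing, $v_0\le e^{aT}v_0(-T)$ on $(-\infty,0]$, that is, $u_0^{p-1}\le\eta|x|^{-2}$. Testing the equation with $u_0$ and using Hardy's inequality, we obtain
\[
(1-\eta a^{-2})\|\nabla u_0\|_2^2\le\lambda\|u_0\|_2^2 .
\]
Hence $\lambda>\lambda_+$, again a contradiction. This proves \eqref{eq:phase}.

\medskip
\noindent\textbf{Step 4. Conclusion.}
Fix $\eps<\eps_0$, $\hat\lambda\in K$ and an integer $j\ge1$. Put $\theta_1=(2j-1)\pi$ and $\theta_2=2j\pi+\vartheta$. The sets
\begin{align*}
\mathcal C_1&=\{\Theta\le\theta_1\}\cup\{\theta_1\le\Theta\le\theta_2,\ \lambda\le\hat\lambda\},\\
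\mathcal C_2&=\{\Theta\ge\theta_2\}\cup\{\theta_1\le\Theta\le\theta_2,\ \lambda\ge\hat\lambda\}
\end{align*}
are closed in $\mathcal C$ and cover it. Both are nonempty, since $\Theta(0)=0$ and $\Theta$ is unbounded above. As $\mathcal C$ is connected, they have a common point $(\lambda,u_j)$. By \eqref{eq:phase}, this point satisfies $\theta_1<\Theta(u_j)<\theta_2$, and therefore $\lambda=\hat\lambda$. Finally, $E(u_j)\ge cj$ by \eqref{eq:ThetaZ} and \eqref{eq:ZE}.
\end{proof}

\appendix
\section{Green functions and interior estimates}

\begin{lemma}[Green functions]\label{lem:Green}
Let $0<\eps\le\bar\eps$, and let $G^\Delta$ be the Green function of $-\Delta$ in $\Omega$.
\begin{enumerate}
\item The kernel $G_0$ is symmetric and continuous off the diagonal, and
\[
C^{-1}G^\Delta\le G_0\le CG^\Delta,\qquad C=C(\Omega,s,\bar\eps).
\]
If $\eps=1$, then $G_0(x,y)\le\Phi(x-y)$.
\item The operator $G_0$ is compact from $L^\infty(\Omega)$ to $C_0(\Omega)$. Every nonzero nonnegative weak solution of the equation in \eqref{eq:P} is continuous in $\R^n$ and positive in $\Omega$, and $\lambda<\lambda_1$.
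\item For $0\le\lambda\le\lambda'<\lambda_1$, we have $0\le G_\lambda\le G_{\lambda'}\le C_{\lambda'}N$ and
\[
G_{\lambda'}(x,y)-G_\lambda(x,y)=(\lambda'-\lambda)\int_\Omega G_\lambda(x,z)G_{\lambda'}(z,y)\dd z .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The two-sided bound, with its uniformity in $\eps$, is the main theorem of \cite{CKSV}, combined with the classical estimate for $G^\Delta$. The bound by $\Phi$ is the domain monotonicity of Green functions.

Compactness follows from (1) and the Arzel\`a--Ascoli theorem. Weak solutions are bounded \cite{SVWZ}, and $u=G_0(\lambda u+u^p)$ then gives continuity and positivity. Testing with the positive first eigenfunction gives $\lambda<\lambda_1$.

For (3), write $G_\lambda=\sum_{j\ge0}\lambda^jG^{(j+1)}$, where $G^{(j)}$ are the iterated kernels of $G_0$. Each of them is bounded by a multiple of $N$. If $J>n/4$, then $G^{(J)}(x,\cdot)$ is bounded in $L^2(\Omega)$, so $G^{(2J+j)}\le C\lambda_1^{-j}$. This proves the bounds. The last formula is the resolvent identity.
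\end{proof}

Let $\mathcal C^\sigma=B^\sigma_{\infty,\infty}$ denote the H\"older--Zygmund spaces, and put
\[
\|w\|_*=\int_{\R^n}\frac{|w(x)|}{1+|x|^{n+2s}}\dd x .
\]

\begin{lemma}[Interior estimates]\label{lem:interior}
Let $D'\Subset D$ be bounded open sets, $\sigma\ge0$ and $0\le\eps\le\bar\eps$. If $\LL w=g$ in $\mathcal D'(D)$, then
\[
\|w\|_{\mathcal C^{\sigma+2}(D')}\le C\big(\|w\|_*+\|g\|_{\mathcal C^\sigma(D)}\big),
\]
where $C$ depends only on $n,s,\sigma,\bar\eps,D,D'$. In particular, a bound for $g$ in $L^\infty$ gives a bound for $w$ in $C^{1,\beta}$ for every $\beta<1$.
\end{lemma}

\begin{proof}
We use the bootstrap of \cite[Appendix~A]{LWX} in a different scale of spaces. Let $\chi\in C_c^\infty(D)$. In the interior of $\{\chi=1\}$, all derivatives of $(-\Delta)^s((1-\chi)w)$ are locally bounded in terms of $\|w\|_*$. If $\chi w\in\mathcal C^\tau$, then $(-\Delta)^s(\chi w)\in\mathcal C^{\tau-2s}_{\rm loc}$. The equation $-\Delta w=g-\eps(-\Delta)^sw$ therefore improves a local bound in $\mathcal C^\tau$ to one in $\mathcal C^{\min\{\tau+\kappa,\sigma+2\}}$ on a smaller set. Since $L^1\subset\mathcal C^{-n}$, finitely many steps suffice.
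\end{proof}

\begin{lemma}[The regular part in dimension three]\label{lem:regular}
Let $n=3$, $s<\frac12$, $\eps=1$ and $0<\lambda<\lambda_1$.
\begin{enumerate}
\item The function $G_\lambda(x,y)-\Phi(x-y)$ belongs to $C^\beta_{\rm loc}(\Omega\times\Omega)$ for every $\beta<1$.
\item $W_\lambda(x,y)\to0$ as $x\to\partial\Omega$, uniformly in $y$.
\item $0\le G_{\lambda'}-G_\lambda\le C(\lambda'-\lambda)$ for $\lambda\le\lambda'$ in a compact subset of $(0,\lambda_1)$. Moreover, $m_\lambda(x)\to+\infty$ as $\lambda\to\lambda_1$, for every $x\in\Omega$.
\end{enumerate}
\end{lemma}

\begin{proof}
Extend $G_0$ by zero, and put $P(x,z)=\Phi(x-z)-G_0(x,z)$ for $z\in\Omega$. Then $\LL P(\cdot,z)=0$ in $\Omega$ and $0\le P(\cdot,z)\le\Phi(\cdot-z)$. By Lemma~\ref{lem:interior}, $\nabla_xP$ is bounded for $x$ in compact subsets of $\Omega$, uniformly in $z$. We have $G_\lambda-\Phi=-P+\lambda W_\lambda$ and
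\[
W_\lambda(x,y)=\int_\Omega\Phi(x-z)G_\lambda(z,y)\dd z-\int_\Omega P(x,z)G_\lambda(z,y)\dd z .
\]
The functions $G_\lambda(\cdot,y)$ are bounded in $L^t(\Omega)$ for every $t<3$, and $|\nabla\Phi|\le C|x|^{-2}$ on bounded sets. Hence $W_\lambda(\cdot,y)$ is bounded in $C^\beta_{\rm loc}(\Omega)$ for every $\beta<1$. By symmetry in $x$ and $y$, this proves (1).

Assertion (2) follows from $W_\lambda(x,y)\le C\|G^\Delta(x,\cdot)\|_2$. The first part of (3) follows from Lemma~\ref{lem:Green}(3), because $N\in L^2_{\rm loc}(\R^3)$. Finally, expansion in the normalized eigenfunctions $\varphi_j$ of $\LL$ gives
\[
W_\lambda(x,x)\ge\frac{\varphi_1(x)^2}{\lambda_1(\lambda_1-\lambda)},
\]
while $m_\lambda(x)=C_{3,s}-P(x,x)+\lambda W_\lambda(x,x)$.
\end{proof}

\end{document}
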